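# Which Convex Sets Come from the Marginals of Stationary Processes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group, $A$ a finite alphabet, and $U\subset G$ a finite set. The $U$-marginals of stationary processes on $A^G$ form a convex set. We construct one word-hyperbolic group on which the rational linear images of these sets can be described completely: they are exactly the effective convex sets with rational affine hull. On this group, every lower semicomputable real is the ground-state energy of a rational finite-range interaction. Moreover, the Extension Problem cannot be solved even approximately, for two letters and one fixed window. We also show that a finitely generated group has an analogue of the Markov Extension if and only if it is virtually free.

**Mathematics Subject Classification.** Primary: 37A50, 60G10. Secondary: 37B10, 20F67, 03D78.

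## 1 Introduction

### 1.1 Extension on Lattices

A probability measure on $A^G$ is **stationary** if it is invariant under the shifts $(gx)_h=x_{g^{-1}h}$. Let $U\subset G$ be finite. A probability measure on $A^U$ is **locally stationary** if its marginals on $V$ and $gV$ agree, after translation, whenever both sets lie in $U$. It is **extendible** if it is the marginal of a stationary measure. The locally stationary measures form a rational polytope $\mathrm{Loc}[A^U]$, and the extendible ones form a compact convex subset $\mathrm{Ext}[A^U]$. Pivato's **Extension Problem** [20] asks for a description of this subset.

For an interval in $\mathbb Z$, the Markov Extension shows that the two sets coincide. For $\mathbb Z^D$ with $D\ge2$, Pivato showed that they differ, and that exact extendibility is undecidable; see also [9, 23]. Chazottes, Gambaudo, Hochman and Ugalde [7] then described the *faces* of $\mathrm{Ext}[A^U]$ up to projection. Call a nonempty set $K\subset\mathbb R^n$ **effective** if it is the intersection of a computable decreasing sequence of rational polytopes. They proved that the rational linear images of rational faces are exactly the effective sets.

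The *whole* set $\mathrm{Ext}[A^U]$ is much tamer than its faces. Take a locally stationary measure on a cube of side $N$, fill $\mathbb Z^D$ with independent copies, and shift at random. The $U$-marginal changes by $O(1/N)$. So $\mathrm{Ext}[A^U]$ can be computed to any accuracy in the Hausdorff metric (compare [23]). Likewise, ground-state energies are computable on every finitely generated amenable group with solvable word problem [10].

### 1.2 Extension on Groups

Pivato posed his problem for arbitrary groups. On which groups does the Markov Extension survive? When it fails, how complicated can $\mathrm{Ext}[A^U]$ become?

An **observable** is a function $f:A^G\to\mathbb Q^n$ that depends on finitely many coordinates. Its **rotation set** is
$$R(f):=\Big\{\int f\,d\mu\ ;\ \mu\text{ stationary}\Big\}.$$
Thus the rotation sets are the rational linear images of the whole sets $\mathrm{Ext}[A^U]$. Our main result answers the second question.

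**Theorem A.** *There is a torsion-free word-hyperbolic group $G$ with the following property. Let $A$ be a finite alphabet with at least two letters, and let $K\subset \mathbb R^n$. Then $K=R(f)$ for some observable $f$ on $A^G$ if and only if $K$ is effective and its affine hull is defined over $\mathbb Q$.*

For example, a round ball is a rotation set on this group. So is an interval whose endpoints cannot be computed, although the word problem of $G$ is solvable in linear time.

The first question has the following answer.

**Theorem B.** *For a finitely generated group $G$, the following are equivalent.*

1. *$G$ is virtually free.*
2. *Every finite $V\subset G$ lies in a finite $U\subset G$ such that, for every finite alphabet $A$, the $V$-marginal of every element of $\mathrm{Loc}[A^U]$ is extendible.*

Theorem A follows the pattern of [7] and of the Hochman–Meyerovitch theorem [12], in which recursion theory supplies the only obstruction. Those constructions need only control configurations that obey certain local rules. Here we must control every stationary process, including those that break the rules. We do this with a linear error bound: a process that breaks the rules with probability $\varepsilon$ has mean within $C\varepsilon$ of $K$. On $\mathbb Z^D$, such a bound would force $K$ to be computable.

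Several ingredients are borrowed. We use the embedding theorem of Higman [11], and the Rips construction with Kazhdan kernel of Ollivier and Wise [17]. We use the linearity and product tests from probabilistically checkable proofs [1, 6], with random masks of the kind found in zero-knowledge proofs.

There are related inapproximability theorems in operator algebras. The norm of $C^*(F_2\times F_2)$ is not computable [8, 16], and property (T) is used in a recent proof of $\mathrm{MIP}^*=\mathrm{RE}$ [24]. We do not use these results.

### 1.3 Organization of this paper

In §2 we recall the Markov Extension along a tree and prove Theorem B. In §3 we choose the group of Theorem A and prove that its two conditions are necessary.

Sufficiency takes three steps. In §4 we build a sequence of finite tests for membership in a convex set, in which almost all queries have the same marginal. In §5 we embed all these tests in $G$, so that their queries become translates of a single window. This gives the linear error bound. In §6 we use the bound to construct an observable whose rotation set is exactly $K$.

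In §7 we draw the consequences for decidability.

### 1.4 Preliminaries and Notation

The norm $|\cdot|$ on $\mathbb R^n$ is the maximum norm, and "dist" refers to this norm. We identify $\{0,1\}$ with the field $\mathbb F_2$ when convenient. The identity of a group is written $1$.

We need the following facts about groups with **Kazhdan's property (T)** [4]. Such groups are finitely generated, and the property passes to quotients and extensions. The group $SL_3(\mathbb Z)$ has it. So do the cocompact lattices in $Sp(2,1)$, which are non-elementary hyperbolic groups.

If $\Lambda$ has property (T) and $\Sigma$ is a finite generating set, then there is a constant $c$ such that
$$\|\xi-\Pi\xi\|^2\ \le\ c\,\max_{\sigma\in\Sigma}\|\sigma\xi-\xi\|^2 \tag{1}$$
for every vector $\xi$ of every unitary representation of $\Lambda$. Here $\Pi$ is the orthogonal projection onto the invariant vectors.

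Suppose that $\Lambda$ preserves a probability measure $\mu$, and apply (1) to the indicator of an event $Y$. Since $\|h\xi-\xi\|\le2\|\xi-\Pi\xi\|$, we get
$$\mu[hY\triangle Y]\ \le\ 4c\,\max_{\sigma\in\Sigma}\mu[\sigma Y\triangle Y]\qquad\text{for all }h\in\Lambda. \tag{2}$$
If the action is ergodic, we also get
$$\mu[Y]\,(1-\mu[Y])\ \le\ c\,\max_{\sigma\in\Sigma}\mu[\sigma Y\triangle Y]. \tag{3}$$

## 2 The Markov Extension

### 2.1 Extension along a Tree

The following construction goes back to Vorob'ev [22].

**Lemma 1.** *Let $T$ be a countable tree, and let $(B_a)_{a\in T}$ be subsets covering a countable set $M$. Suppose that $\{a\ ;\ z\in B_a\}$ is connected for each $z\in M$. Let $\mu_a$ be probability measures on $A^{B_a}$. Suppose that, for adjacent $a,b$, the set $B_a\cap B_b$ is finite, and $\mu_a,\mu_b$ have the same marginal on it.*

*Then there is a probability measure on $A^M$ with marginals $\mu_a$ which is invariant under every symmetry of these data.*

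**Proof.** Choose a root $a$, and sample the letters on $B_a$ from $\mu_a$. Then proceed outwards. If $b'$ is a child of $b$, sample $B_{b'}$ from $\mu_{b'}$, conditioned on the letters already present on $B_b\cap B_{b'}$, using fresh randomness. By connectedness, no other letter of $B_{b'}$ has been chosen before. So the marginals are correct.

For either choice of root at the ends of an edge $ab$, the two sides of the edge are conditionally independent given $B_a\cap B_b$, with the same conditional laws. Hence the measure does not depend on the root, and so it is invariant. $\Box$

### 2.2 Virtually Free Groups

The counterexample below adapts the parity constraints of Tseitin, which are used for related local-to-global questions in [2, 3].

**Proof of Theorem B.**

*Proof of "1 $\Rightarrow$ 2".* The group $G$ acts on a locally finite tree $T$, with finite stabilizers and finitely many orbits of vertices [13]. Fix a vertex $o$, choose $r\ge\max_{v\in V}d(vo,o)$, and let
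$$B_a:=\{g\in G\ ;\ d(go,a)\le r\}.$$
These sets are finite, $gB_a=B_{ga}$, and $V\subset B_o$. For each $g$, the set $\{a\ ;\ g\in B_a\}$ is a ball in $T$, so it is connected. Let $U$ be the union of the $B_a$ over a set of orbit representatives that includes $o$.

A locally stationary measure on $A^U$ assigns a well-defined law to every subset of every translate of $U$. These laws are compatible with restriction and translation. Apply Lemma 1 to the laws on the sets $B_a$.

*Proof of "2 $\Rightarrow$ 1".* Suppose that $G$ is not virtually free. Let $V$ be a finite symmetric generating set containing $1$. Let $U\supset V$ be finite, and put $k:=|U|$.

The finite subgraphs of the Cayley graph have unbounded treewidth [15]. By [21], there is therefore a finite connected induced subgraph $Y$ with a **haven** $\beta$. This assigns to each vertex set $Z\subset Y$ with $|Z|\le k$ a component $\beta(Z)$ of $Y\setminus Z$, so that $\beta(Z')\subset\beta(Z)$ whenever $Z\subset Z'$.

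Fix $y_0\in Y$. For a labelling $\omega$ of the edges of $Y$ by $\mathbb F_2$, let $\partial\omega(z)$ be the sum of the labels at the vertex $z$. The equation $\partial\omega=\delta_{y_0}$ has no solution, because $\sum_z\partial\omega(z)=0$.

Given $Z$, pick $y\in\beta(Z)$, and choose $\omega$ uniformly among the solutions of $\partial\omega=\delta_{y_0}+\delta_y$. At each $z\in Z$, write a letter recording the *name* $z$ and the labels of the edges at $z$. The resulting law $\nu_Z$ does not depend on $y$, since we can move $y$ by adding to $\omega$ a path inside $\beta(Z)$. Hence the laws $\nu_Z$ are compatible with restriction.

Let $D\subset G$ be a stationary random set of positive density such that the sets $gY$, $g\in D$, are disjoint. For example, take the local maxima, at a large enough radius, of independent uniform labels. For $Z\subset G$ with $|Z|\le k$, define a law as follows. Sample $D$. Fill the sets $Z\cap gY$, $g\in D$, independently, using the translates of the laws $\nu_{g^{-1}Z\cap Y}$. Write a blank everywhere else.

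These laws are compatible with restriction and translation, so the one on $U$ is locally stationary. Under its $V$-marginal, the site $1$ has name $y_0$ with positive probability. Moreover, whenever this site has name $z$:

- its labels satisfy $\partial\omega(z)=\delta_{y_0}(z)$;
- for each $v\in V\setminus\{1\}$ with $zv\in Y$, the site $v$ has name $zv$, and the two letters agree on their common edge.

In a stationary extension, these rules would hold at every site. Since $Y$ is connected, a site named $y_0$ would then lie in a fully labelled translate of $Y$ with $\partial\omega=\delta_{y_0}$. This is impossible. $\Box$

## 3 A Universal Hyperbolic Group

### 3.1 The Group

We use three published results.

- There is a finitely presented group $Q_0$ containing every group that has a recursively enumerable presentation on countably many generators [11].
- If $\Lambda$ is a non-elementary hyperbolic group, then every countable group embeds in a quotient of $\Lambda$ [18].
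- Every finitely presented group is the quotient of a torsion-free hyperbolic group by a normal subgroup with property (T) [17].

Let $\Lambda$ be a non-elementary hyperbolic group with property (T), and embed $Q_0$ in a quotient $\Lambda'$ of $\Lambda$. Lift the generators of $Q_0$ to $\Lambda$. Let $Q$ be the quotient of $\Lambda$ by the finitely many relators of $Q_0$, evaluated at these lifts. Then $Q$ is finitely presented and has property (T). It contains $Q_0$, because the composite $Q_0\to Q\to\Lambda'$ is injective.

From now on, fix an exact sequence
$$1\longrightarrow N\longrightarrow G\longrightarrow Q\longrightarrow 1,$$
where $G$ is torsion-free and hyperbolic and $N$ has property (T). Then $G$ also has property (T). This is the group of Theorem A.

### 3.2 Necessary Conditions

**Lemma 2.** *Every rotation set on $G$ is the rotation set of an observable on $B^G$, for any finite alphabet $B$ with at least two letters.*

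**Proof.** Let $f$ be an observable on $A^G$, and choose $k$ with $2^k\ge|A|$. Since $Q$ contains free groups of all finite ranks, so does $G$. Let $a_1,\dots,a_k\in G$ freely generate a free subgroup. Following Ornstein and Weiss [19], define
$$\Phi:\mathbb F_2^G\to(\mathbb F_2^k)^G,\qquad \Phi(x)_g:=(x_g+x_{ga_i})_{i\le k}.$$
This is a continuous homomorphism of compact groups which commutes with shifts. It is surjective, because the edges $\{g,ga_i\}$ form a forest. Every stationary measure lifts through $\Phi$ to a stationary measure, by putting Haar measure on each fibre.

Stationary measures also lift through letter-by-letter surjections $B\to\mathbb F_2$ and $\mathbb F_2^k\to A$. Composing $f$ with these three maps gives an observable on $B^G$ with the same rotation set. $\Box$

**Proposition 3.** *Every rotation set on $G$ is effective and has a rational affine hull.*

**Proof.** By Lemma 2, we may assume that $A=\{0,1\}$. Let $f$ depend on the coordinates in $U$, and let $U\subset U_1\subset U_2\subset\cdots$ be balls exhausting $G$.

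Integration of $f$ maps $\mathrm{Loc}[A^{U_t}]$ onto a rational polytope. These polytopes decrease with $t$, and they are computable because $G$ has solvable word problem. Their intersection is $R(f)$, since any limit of locally stationary measures on the sets $U_t$ is stationary. So $R(f)$ is effective.

Next we show that the rational points of $R(f)$ span its affine hull. Take an affine functional vanishing on those points, and let $\varphi$ be its composite with $f$. Then $\int\varphi\,d\mu=0$ for every stationary $\mu$ with rational cylinder probabilities. We must show this for every stationary $\mu$.

Write $\varphi(x)=\sum_V c_V\prod_{v\in V}x_v$. Translating a monomial does not change its stationary integrals. So we may assume that no two of the sets $V$ with $c_V\ne0$ are translates of each other. The zero configuration shows that $c_\emptyset=0$.

If $\varphi\neq0$, choose $V$ of least cardinality with $c_V\ne0$. Select each $g\in G$ independently with a small rational probability $\lambda$, and let $x$ be the indicator of the union of the selected sets $gV$. No other set in the sum fits inside one translate of $V$. Therefore
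$$\mathbb E\,\varphi(x)=c_V\,|\{g\ ;\ gV=V\}|\,\lambda+O(\lambda^2)\ne0 .$$
This process has rational cylinder probabilities, which is a contradiction. So $\varphi=0$. $\Box$

## 4 Finite Tests with a Common Marginal

Throughout §4 and §5, fix an effective set $P\subset[0,1]^n$. Write $P=\bigcap_{t\ge1}P_t$, where $(P_t)$ is a computable decreasing sequence of rational polytopes in $[0,1]^n$. Put $m:=n+5$.

### 4.1 The Tests

Fix $t\ge1$. For $y=(y_1,\dots,y_t)\in(\{0,1\}^n)^t$, let $\bar y\in[0,1]^n$ be the average of the $y_i$. Define
$$W:=\{y\ ;\ \mathrm{dist}(\bar y,P_t)\le1/t\},\qquad Z:=\mathbb F_2^{\,2m+t+1}.$$
The set $W$ is nonempty, and can be computed from $t$.

Let $\mathcal F$ be the algebra of all functions $W\times Z\to\mathbb F_2$. Let $\mathcal L\subset\mathcal F$ be the subspace of functions of the form $(y,r)\mapsto g(y)+a\cdot r$. We call $a\in Z$ the **slope** of such a function. Finally, let
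$$\mathcal V_t:=\mathcal F\oplus Z.$$
We call the $Z$-component of a point of $\mathcal V_t$ its **tag**. A **table** is an arbitrary function $L:\mathcal V_t\to\mathbb F_2$.

A **query** $q$ consists of an index $i\le t$, two functions $u,u'\in\mathcal L$, and points $c_1,d_1,\dots,c_m,d_m\in\mathcal V_t$. It determines $m$ elements of $\mathcal F$:
$$h_1=0,\quad h_2=1,\quad h_3=u,\quad h_4=u',\quad h_5=uu',\quad h_{5+k}(y,r)=(y_i)_k\quad(1\le k\le n).$$
The query reads the table at the $m$ triples of points
$$c_l,\qquad d_l,\qquad c_l+d_l+h_l\qquad(1\le l\le m).$$
List these points in order as $v(q,1),\dots,v(q,3m)$. The word $(L(v(q,j)))_{j\le 3m}$ is the **answer** of $L$ to $q$.

For a word in $\mathbb F_2^{3m}$, let $\lambda_l$ be the sum of its $l$-th triple. The word is **accepted** if
$$\lambda_1=0,\qquad\lambda_2=1,\qquad\lambda_5=\lambda_3\lambda_4 .$$
Its **output** is $(\lambda_6,\dots,\lambda_m)\in\{0,1\}^n\subset\mathbb R^n$. Neither notion depends on $t$.

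A query is **generic** if the slopes of $u,u'$ are linearly independent, and the tags of $c_1,d_1,\dots,c_m,d_m$ are linearly independent. Now $k$ independent uniform vectors of $Z$ are linearly dependent with probability at most $2^k/|Z|$. So a uniformly random query is generic with probability at least $1-2^{-t}$. The $3m$ points read by a generic query have distinct, nonzero tags.

### 4.2 Honest Tables

**Proposition 4.** *For each $p\in P$ there is a probability measure $\pi_p$ on $\mathbb F_2^{3m}$ with the following properties.*

1. *It is supported on accepted words, its mean output is $p$, and each coordinate is a fair bit.*
2. *For every $t$, there is a random table whose answer to each generic query has law exactly $\pi_p$.*

**Proof.** For $\theta\in\mathbb R/\mathbb Z$, define $\phi(\theta)\in\{0,1\}^n$ by setting $\phi(\theta)_k=1$ if and only if $\theta\in[0,p_k)$. Choose $\theta\in\mathbb R/\mathbb Z$ and $r,s\in Z$ uniformly and independently, and put $y_i:=\phi(\theta+i/t)$. Then $|\bar y-p|\le1/t$, so $y\in W$. Define
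$$L(h,b):=h(y,r)+b\cdot s .$$
This table is linear, so its answer to any query has $\lambda_l=h_l(y,r)$.

Fix a generic query. Given $(y,r)$, the $2m$ bits $L(c_l),L(d_l)$ are independent and fair, because the tags are linearly independent. Given $y$, the bits $\alpha:=u(y,r)$ and $\alpha':=u'(y,r)$ are independent and fair, because the slopes are linearly independent. Finally, $y_i$ has the law of $\phi(\theta)$.

So the law of the answer can be described without reference to $t$ or to the query. The vector of triple sums has the law of $(0,1,\alpha,\alpha',\alpha\alpha',\phi(\theta))$, with $\alpha,\alpha',\theta$ independent and uniform. Given these sums, the answer is uniform among the words that have them. This law is $\pi_p$, and Part 1 follows from the description. $\Box$

### 4.3 Arbitrary Tables

For a table $L$ and a uniformly random query, let $\rho(L)$ be the probability that the answer is not accepted. Let $o(L)\in[0,1]^n$ be the mean output.

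**Proposition 5.** *Every table $L$ on $\mathcal V_t$ satisfies*
$$\mathrm{dist}(o(L),P_t)\ \le\ 4(3m+1)\,\rho(L)+1/t .$$

**Proof.** Write $\rho=\rho(L)$. We may assume that $(3m+1)\rho<1/4$, since the left side is at most $1$.

**Claim 1.** *There is a linear map $\ell:\mathcal V_t\to\mathbb F_2$ which differs from $L$ on at most a fraction $\rho$ of the points.*

*Proof.* This is the Fourier analysis of the linearity test [5]. Put $F:=(-1)^L$. Since $\lambda_1=0$ with probability at least $1-\rho$, Parseval's identity gives
$$1-2\rho\ \le\ \mathbb E\,F(c)F(d)F(c+d)\ =\ \sum_\chi\widehat F(\chi)^3\ \le\ \max_\chi\widehat F(\chi).$$
Let $(-1)^\ell$ be a character attaining the maximum. $\Box$ [Claim 1]

Each of the $3m$ points of a random query is uniform in $\mathcal V_t$. Hence, outside an event of probability at most $3m\rho$,
$$\lambda_l=\ell(h_l)\quad\text{for all }l\le m. \tag{4}$$

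**Claim 2.** *There is $y^*\in W$ such that $\ell(g)=g(y^*)$ for every function $g$ of $y$ alone.*

*Proof.* With probability greater than $3/4$, the answer is accepted and (4) holds. So $\ell(1)=1$, and the bilinear form
$$(u,u')\longmapsto\ell(uu')+\ell(u)\ell(u')$$
vanishes on more than three quarters of $\mathcal L\times\mathcal L$. A nonzero bilinear form over $\mathbb F_2$ equals $1$ on at least one quarter of all pairs. So this form is zero.

The functions of $y$ alone lie in $\mathcal L$, so $\ell$ is a unital ring homomorphism on them. The indicators of the points of $W$ have sum $1$ and pairwise products $0$. Hence $\ell$ sends exactly one of them to $1$. $\Box$ [Claim 2]

Whenever (4) holds, the output is $y^*_i$. Since $i$ is uniform, $|o(L)-\overline{y^*}|\le3m\rho$. The result follows because $y^*\in W$. $\Box$

## 5 Embedding the Tests in the Group

### 5.1 Identifying the Queries

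Let $\mathcal Q$ be the set of generic queries, for all $t$ together. Let $\mathcal V\subset\bigsqcup_t\mathcal V_t$ be the set of points they read. Let $F$ be the free group on the symbols
$$s_j\ \ (j\le3m),\qquad\gamma_q\ \ (q\in\mathcal Q),\qquad\tau_v\ \ (v\in\mathcal V).$$
We will store the table entry $v$ at the site $\tau_v$, and the answer to $q$ at the sites $\gamma_qs_1,\dots,\gamma_qs_{3m}$. These two records of one bit are separated by the element
$$w_{q,j}:=\tau_{v(q,j)}^{-1}\,\gamma_q\,s_j .$$

**Lemma 6.** *The elements $w_{q,j}$ freely generate a subgroup $F_0$ of $F$.*

**Proof.** It suffices to show that no letter $\gamma_q^{\pm1}$ cancels in a reduced product of the $w_{q,j}^{\pm1}$. Nothing cancels between consecutive factors with the same sign.

In $w_{q,j}w_{q',j'}^{-1}$, the $\gamma$-letters cancel only if $j=j'$ and $q=q'$. In $w_{q,j}^{-1}w_{q',j'}$, they cancel only if $q=q'$ and $v(q,j)=v(q,j')$. This forces $j=j'$, because a generic query reads distinct points. In both cases the product was not reduced. $\Box$

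Let $H:=SL_3(\mathbb Z)$, and let $a,b\in H$ generate a free group of rank two. Number the pairs $(q,j)$ computably by distinct integers $e(q,j)$. The elements $b^{-e}ab^e$ are free generators of a subgroup of $H$. So $w_{q,j}\mapsto b^{-e(q,j)}ab^{e(q,j)}$ embeds $F_0$ in $H$, and we can form the amalgamated product
$$\Gamma:=F*_{F_0}H .$$
This group has a recursively enumerable presentation. Hence we may regard it as a subgroup of $Q$. By construction,
$$\gamma_qs_j\in\tau_{v(q,j)}H\qquad\text{for all }q\in\mathcal Q,\ j\le 3m. \tag{5}$$

**Proposition 7.** *For each $p\in P$ there is a stationary process $x$ on $\{0,1\}^Q$ such that $(x_{s_j})_{j\le3m}$ has law $\pi_p$, and $x_h=x_1$ almost surely for all $h\in H$.*

**Proof.** We build the process on $F$, then on $\Gamma$, and then on $Q$.

**Claim 1.** *There is a stationary process on $\{0,1\}^F$ which is constant on each coset $gF_0$, whose coordinates are fair bits, and in which $(x_{s_j})_j$ has law $\pi_p$.*

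*Proof.* Take a standard nonatomic probability space carrying a fair bit $\xi$, a word $(\zeta_j)_j$ of law $\pi_p$, and the random tables of Proposition 4 for all $t$. Write $\xi_v$ for the table entry at $v\in\mathcal V$. Each $\zeta_j$ and each $\xi_v$ is a fair bit.

On such a space, two finite-valued random variables with the same law are carried to one another by a measure-preserving automorphism. Since $F$ is free, we can therefore define a measure-preserving action of $F$ whose induced action on random variables satisfies
$$s_j\xi=\zeta_j,\qquad\tau_v\xi=\xi_v,\qquad\gamma_q\zeta_j=\xi_{v(q,j)}\ \text{ for all }j .$$
The last condition can be met because every generic query has the same marginal $\pi_p$.

It follows that $w_{q,j}\xi=\xi$. So $x_g:=g\xi$ is the required process. $\Box$ [Claim 1]

Regard the law in Claim 1 as an $F$-invariant measure $\nu$ on $\{0,1\}^{F/F_0}$. The Bass–Serre tree of $\Gamma$ has vertex set $\Gamma/F\sqcup\Gamma/H$. The neighbours of $gF$ are the cosets $gfH$, and they correspond bijectively to the cosets $fF_0\in F/F_0$.

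We apply Lemma 1 with $M=\Gamma/H$. To the vertex $gH$, attach the set $\{gH\}$ and a fair bit. To the vertex $gF$, attach the set of its neighbours and the translate of $\nu$ by $g$. This translate does not depend on the representative $g$, because $\nu$ is $F$-invariant. We obtain a $\Gamma$-invariant measure on $\{0,1\}^{\Gamma/H}$. Equivalently, we have a stationary process on $\Gamma$ which is constant on the cosets $gH$ and extends the process of Claim 1.

Finally, put independent copies of this process on the left cosets of $\Gamma$ in $Q$. $\Box$

### 5.2 The Linear Error Bound

Call an event **local** if it depends on finitely many coordinates.

**Theorem 8.** *Let $P\subset[0,1]^n$ be effective. There are an observable $f:\{0,1\}^G\to\{0,1\}^n$, a local event $E$, and a constant $C$ such that:*

1. *Each $p\in P$ equals $\int f\,d\mu$ for some stationary $\mu$ with $\mu[E]=0$.*
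2. *Every stationary $\mu$ satisfies $\mathrm{dist}\big(\int f\,d\mu,\ P\big)\le C\,\mu[E]$.*

**Proof.** Let $\widetilde H$ be the preimage of $H$ in $G$. It is an extension of $H$ with kernel $N$, so it has property (T). Let $\Sigma$ be a finite generating set of $\widetilde H$, with constant $c$ as in (1).

Lift the elements $s_j,\gamma_q,\tau_v$ to $G$, keeping their names. Then (5) holds in $G$, with $\widetilde H$ in place of $H$.

Let $f(x)$ be the output of the word $(x_{s_j})_j$. Let $E$ be the event that this word is not accepted, or that $x_\sigma\ne x_1$ for some $\sigma\in\Sigma$.

*Proof of Part 1.* Pull back the process of Proposition 7 through $G\to Q$.

*Proof of Part 2.* Put $\varepsilon:=\mu[E]$. Apply (2) to the event $\{x_1=1\}$. This gives $\mu[x_h\ne x_1]\le4c\varepsilon$ for every $h\in\widetilde H$, whatever its length. By (5) and stationarity,
$$\mu\big[x_{\gamma_qs_j}\ne x_{\tau_{v(q,j)}}\big]\le4c\varepsilon\qquad\text{for all }q\in\mathcal Q,\ j\le3m .$$

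Fix $t$. Define a random table by $L_x(v):=x_{\tau_v}$ for $v\in\mathcal V\cap\mathcal V_t$, and $L_x(v):=0$ for all other $v\in\mathcal V_t$. Its answer to a generic query $q$ equals $(x_{\gamma_qs_j})_j$, except with probability at most $12mc\,\varepsilon$. By stationarity, this last word has the same law as $(x_{s_j})_j$.

Put $\eta_t:=12mc\,\varepsilon+2^{-t}$. Averaging over all queries, generic or not, we get
$$\mathbb E\,\rho(L_x)\le\varepsilon+\eta_t,\qquad\Big|\,\mathbb E\,o(L_x)-\int f\,d\mu\,\Big|\le\eta_t .$$
The function $\mathrm{dist}(\cdot,P_t)$ is convex. So Proposition 5 and Jensen's inequality give
$$\mathrm{dist}\Big(\int f\,d\mu,\ P_t\Big)\ \le\ \eta_t+4(3m+1)(\varepsilon+\eta_t)+1/t .$$
Let $t\to\infty$. The left side tends to $\mathrm{dist}(\int f\,d\mu,P)$. The right side tends to $C\varepsilon$, where $C$ depends only on $m$ and $c$. $\Box$

## 6 Erasing the Errors

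Theorem 8 still allows the mean to leave $P$ slightly. To prevent this, we replace the observable by an interior point of the target set throughout a large neighbourhood of each error. Property (T) makes this neighbourhood much more probable than the error itself. The resulting inward displacement then outweighs the outward one.

**Proof of Theorem A.** Necessity is Proposition 3. For sufficiency, Lemma 2 lets us choose the alphabet.

Let $K$ be effective with rational affine hull. If $K$ is a point, take a constant observable. Otherwise, choose rational coordinates on its affine hull. We may then assume that $K\subset\mathbb R^n$ contains $\{z\ ;\ |z|\le r\}$, for some rational $r>0$.

Cover $K$ by finitely many closed rational cubes $D_i$, $i\in I$, each of side $r/2$ and each meeting $K$. The sets $K_i:=K\cap D_i$ are effective. Apply Theorem 8 to each of them, after rescaling $D_i$ to the unit cube. We obtain observables $f_i:\{0,1\}^G\to D_i$, local events $E_i$, and a constant $C$ such that
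$$\mathrm{dist}\Big(\int f_i\,d\mu,\ K_i\Big)\le C\,\mu[E_i] \tag{6}$$
for all stationary $\mu$. Moreover, each point of $K_i$ is attained with $\mu[E_i]=0$. Choose $B>r$ with $|f_i|\le B$ for all $i$.

Let $S$ be a finite symmetric generating set of $G$ containing $1$, with constant $c$ as in (1). Take the alphabet $A:=I\times\{0,1\}$, and write configurations as pairs $(\iota,x)$. Define
$$E:=\{\iota_s\ne\iota_1\text{ for some }s\in S\}\ \cup\ \{x\in E_{\iota_1}\},\qquad Y_k:=\bigcup_{g\in S^k}gE .$$
For an integer $k$ to be chosen below, let
$$f(\iota,x):=\begin{cases}0&\text{if }(\iota,x)\in Y_k,\\ f_{\iota_1}(x)&\text{otherwise.}\end{cases}$$
This is an observable. If $\iota$ is constantly $i$ and $\mu[x\in E_i]=0$, then $f=f_i$ almost surely. So $K\subset R(f)$.

For the reverse inclusion, it suffices to treat ergodic measures, because $K$ is closed and convex. Fix an ergodic $\mu$, and put $\varepsilon:=\mu[E]$ and $w:=\mu[Y_k]$.

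**Claim 1.** *There is a constant $C'$, independent of $\mu$ and $k$, and a point $z\in K$, such that*
$$\Big|\int f\,d\mu-(1-w)z\Big|\ \le\ \frac r2\,w+C'\varepsilon .$$

*Proof.* Let $p_i:=\mu[\iota_1=i]$. By (3), $p_i(1-p_i)\le c\varepsilon$ for each $i$. Choose $i$ with $p_i$ largest. Then
$$1-p_i\ \le\ \sum_{i'\in I}p_{i'}(1-p_{i'})\ \le\ c|I|\varepsilon .$$
Hence $\mu[x\in E_i]\le(1+c|I|)\varepsilon$. By (6), there is $z\in K_i$ with
$$\Big|\int f_i\,d\mu-z\Big|\le C(1+c|I|)\varepsilon .$$
Both $z$ and the values of $f_i$ lie in $D_i$, so
$$\Big|\int_{Y_k}f_i\,d\mu-wz\Big|\le\frac r2\,w .$$
Outside $Y_k$, the functions $f$ and $f_i$ agree unless $\iota_1\ne i$. Therefore
$$\Big|\int f\,d\mu-\int_{Y_k^c}f_i\,d\mu\Big|\le2Bc|I|\varepsilon .$$
Combine the last three inequalities. $\Box$ [Claim 1]

**Claim 2.** *We can choose $k$, independently of $\mu$, so that either $w\ge1-r/B$, or $C'\varepsilon\le rw/2$.*

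*Proof.* Suppose that $w<1-r/B$. Then $\mu[Y_j]<1-r/B$ for all $j\le k$. Now $Y_{j+1}$ contains both $Y_j$ and $sY_j$, for each $s\in S$. Also, $\mu[sY_j\triangle Y_j]=2\mu[sY_j\setminus Y_j]$. So (3) gives
$$\mu[Y_{j+1}]\ \ge\ \Big(1+\frac r{2cB}\Big)\mu[Y_j]\qquad(j<k).$$
Since $Y_0=E$, it suffices to choose $k$ with $(1+\frac r{2cB})^k\ge2C'/r$. $\Box$ [Claim 2]

In the first case of Claim 2, we have $|\int f\,d\mu|\le B(1-w)\le r$. So the integral lies in $K$.

In the second case, Claim 1 gives $\int f\,d\mu=(1-w)z+wz'$ for some $z'$ with $|z'|\le r$. This is a convex combination of two points of $K$.

Hence $R(f)=K$. $\Box$

## 7 Decidability Questions

The **ground-state energy** of a scalar observable $f$ is $\min R(f)$. A real number is **lower semicomputable** if it is the limit of a computable nondecreasing sequence of rationals. Such a number need not be computable. An example is $\sum_{e}4^{-e}$, where $e$ ranges over the indices of halting Turing machines.

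**Corollary 9.** *The ground-state energies of scalar observables on $\{0,1\}^G$ are exactly the lower semicomputable reals.*

**Proof.** The left endpoint of an effective interval is lower semicomputable. Conversely, if $a$ is lower semicomputable and $b>a$ is rational, then $[a,b]$ is effective. Apply Theorem A. $\Box$

On $\mathbb Z^D$, Pivato proved that the marginals of periodic processes are dense in $\mathrm{Ext}[A^U]$. They approximate this set from the inside, while the polytopes of locally stationary measures approximate it from the outside. On $G$, there is no effective approximation from the inside.

**Corollary 10.** *There is a finite set $U\subset G$ such that $X:=\mathrm{Ext}[\{0,1\}^U]$ has the following properties.*

1. *No recursively enumerable set of rational points of $X$ is dense in $X$. In particular, the marginals of finitely supported stationary measures are not dense in $X$.*
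2. *The rational points of the relative interior of $X$ are not recursively enumerable.*
3. *There is no algorithm which, given a rational probability measure $\nu$ on $\{0,1\}^U$ and a rational $\varepsilon>0$, accepts whenever $\nu\in X$ and rejects whenever the $\ell^1$-distance from $\nu$ to $X$ is at least $\varepsilon$.*

**Proof.** Choose $f$ whose ground-state energy $a$ is lower semicomputable but not computable. Let $U$ be the set of coordinates on which $f$ depends. Then $a$ is not the infimum of any recursively enumerable set of rationals.

*Proof of Part 1.* Integrating $f$ against a dense, recursively enumerable set of rational points would produce such a set of rationals. For the second statement, note that the finite $G$-sets can be enumerated, because $G$ is finitely presented. Hence so can the rational convex combinations of the marginals of finite orbits.

*Proof of Part 2.* The set $X$ is itself a rotation set, so it has a rational affine hull by Proposition 3. The rational points of its relative interior are therefore dense in $X$. Apply Part 1.

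*Proof of Part 3.* Run such an algorithm on all inputs in parallel. For each accepted pair $(\nu,\varepsilon)$, list the number $\int f\,d\nu+\varepsilon\max|f|$. Every listed number is at least $a$. Their infimum is $a$, because the rational points of $X$ are dense in $X$. This is a contradiction. $\Box$

## 8 Conclusion

Theorems A and B describe the two extremes of the Extension Problem. On a virtually free group, local stationarity on a larger window settles it, and every rotation set is a rational polytope. On a suitable hyperbolic group, every effective convex body is a rotation set.

The group of Theorem A was built for the purpose, and the proof depends on a supply of Kazhdan subgroups in prescribed positions. It gives no description of the rotation sets of $\mathbb Z^D$, where the answer must take the complexity of approximation into account. It also leaves open whether the sets $\mathrm{Ext}[A^U]$ are computable for $SL_3(\mathbb Z)$. This is a classical counterpart of a question of Fritz, Netzer and Thom [14] about the norm of $C^*(SL_3(\mathbb Z))$.
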